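# Logarithmic Tail and Kink Staircase of a Two Dimensional Sand Pile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the kink model for the tail of a granular heap without a mean-field approximation. For a large class of capture rules we prove that the correction to the angle of repose is logarithmic, with an error that is bounded in every moment from the floor to the top. The prefactor is $l/|\ln(1-r)|$ instead of $l/r$, where $l$ is the width of a kink and $r$ its capture probability. A single heap is a staircase whose steps we locate up to Gaussian fluctuations, and the average heap is a polygon. If $r$ varies from layer to layer the kinks can form bunches, and we obtain the exact prefactor in that case too.

---

In this letter we determine the shape of a heap that is built one grain at a time. Such a heap has straight flanks, but it often ends in a curved foot. Alonso and Herrmann [1] attributed the foot to kinks, the upper ends of unfinished layers, which capture rolling grains. Assuming a smooth density of kinks and a profile that moves rigidly, they obtained

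$$x=\frac{h_m-h}{\gamma}+l_e\ln\frac{h_m}{h},\qquad l_e=\frac lr . \tag{1}$$

Here $x$ is the horizontal position of the surface at height $h$, $h_m$ is the height of the heap and $\gamma$ is the slope of repose.

Both assumptions need examination. According to (1) the whole flank carries only about $\ln h_m$ kinks, and each of them removes a finite fraction of the flux. Moreover the kinks are born close together at the floor, where they block one another.

We first derive an exact recursion for the growth and use it to show that every kink soon leaves its neighbours for good. From this we obtain the logarithmic law with its correct prefactor, the staircase, the averaged profile and the fluctuations. We then show that our condition on wide terraces cannot be dropped. Finally we treat layers with different capture probabilities.

Logarithmic tails also follow from the continuum equations for surface flow [2–4], which ignore the discreteness of the kinks. The tails have been measured in several experiments [1,4,5], although not all slowly poured heaps show one [6]. A lattice model for the angle of repose was given in [7].

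The closest exact results come from another field. If the kinks capture independently and the layers have unlimited length, the growth is that of the Jordan blocks of a random triangular matrix. For this process Borodin [8] proved that the longest blocks form a geometric progression with Gaussian fluctuations. Van Peski [9] found the limit law at the short end, and so for this rule the prefactor $1/|\ln(1-r)|$ is implicit in [8,9]. These works depend on the product form of the capture rule. We need no such structure, we include the top of the heap, and our error bounds are uniform in the height. Our recursion is a variant of the one for corner growth and queues in series [10], and we use Lindley's argument for a stable queue [11].

We consider one flank and measure heights in rows. The heap consists of layers $k=1,2,\dots$ of horizontal width $l$, parallel to the slope of repose. Layer $k$ has the sites $(k,h)$, $1\le h\le k$. An empty site is *open* if $(k,h-1)$ and $(k-1,h)$ are filled, where sites that do not exist count as filled. After $N$ grains, let $Y_k$ be the height of layer $k$ and $H$ the number of complete layers. Then $H$ is the height of the heap, and $Y_k$ is non-increasing for $k>H$.

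The end of an incomplete, non-empty layer is a *kink*. Kinks at the same height form a *terrace*, and only the innermost of them has an open site. If $\lambda(h)$ is the number of kinks at height $h$ or above, the surface is

$$x(h)=\frac{H-h}{\gamma}+l\,\lambda(h). \tag{2}$$

Each grain starts at the top and hits the open sites in order of increasing $k$ until one captures it. The last open site lies on the floor and always captures. Let $T(k,h)$ be the number of the grain that fills $(k,h)$, and $G(k,h)$ the number of hits that this takes. We call a site with $h\ge2$ *crowded* if $T(k+1,h-1)<T(k,h)$, that is, if the next kink reaches its terrace before it is filled.

For the sites with $h\geq2$ we make two assumptions.

**(A)** There are independent, identically distributed (i.i.d.) positive integers $\xi(k,h)$, $k,h\ge1$, with mean $1/r>1$ and a finite exponential moment, such that $G\le\xi$. Equality holds at every site that is not crowded.

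**(B)** There are an integer $g_0\ge2$ and i.i.d. positive variables $\zeta(k,h)$, with mean less than 2 and a finite exponential moment, such that $G\le\zeta$ whenever the terrace holds at least $g_0$ kinks at the moment the site opens.

Nothing else is assumed about the interaction of kinks. In the basic example a terrace of $g$ kinks captures with probability $p(g)$, where

$$p(g)\ge p(1)=r,\qquad \liminf_{g\to\infty}p(g)>\tfrac12 . \tag{3}$$

To check (A) and (B), decide each hit by a uniform random number. Let $\xi$ and $\zeta$ be the first hits at which this number is below $r$ and below $\inf_{g\ge g_0}p(g)$, respectively. Independent kinks, $p(g)=1-(1-r)^g$, satisfy (3) for every $0<r<1$. Below we write $t=1-r$ and $\Xi_k(h)=\sum_{j=1}^h\xi(k,j)$.

The useful clock for layer $k$ is the number $S_k=\sum_{i\ge k}Y_i$ of grains in this and all later layers. While $(k,h)$ is open, a grain hits it if and only if that grain increases $S_k$. Since $S_k\ge N-k(k-1)/2$, every site is eventually filled.

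Let $W(k,h)$ be the value of $S_k$ at time $T(k,h)$, so that $W(k,1)=1$. The site $(k,h)$ is opened either by the filling of $(k,h-1)$ or by that of $(k-1,h)$, whichever is later. At these two moments $S_k$ equals $W(k,h-1)$ and $W(k-1,h)-h$. Therefore

$$W(k,h)=\max\{W(k,h-1),\,W(k-1,h)-h\}+G(k,h), \tag{4}$$

where the second entry is absent for $h=k$. In the same way,

$$(k,h)\text{ is crowded}\iff W(k+1,h-1)\le W(k,h)-h . \tag{5}$$

Note also that $(k,h)$ is opened by $(k-1,h)$ exactly when the latter is crowded.

We call a family of random variables $V$ *light* if $\langle e^{\theta V}\rangle$ is bounded over the family for some $\theta>0$. Positive multiples, finite sums and finite maxima of light families are light. We use two facts about light i.i.d. variables $D_j$ of negative mean, for which $\langle e^{\theta D}\rangle<1$ at all small $\theta>0$.

(a) For $\epsilon>0$, the supremum of $\sum_{j=u}^vD_j-\epsilon u$ over $1\le u\le v+1$ is light. Indeed, its exponential moment is at most $\sum_{u,v}e^{-\theta\epsilon u}\langle e^{\theta D}\rangle^{v-u+1}$.

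(b) Suppose that $V_k\le\max\{A_k,V_{k-1}+D_k\}$, with the second entry absent for the first $k$, and that the $A_k$ are light. Then the $V_k$ are light. Indeed, $V_k\le\max_j(A_j+D_{j+1}+\dots+D_k)$, and the Cauchy–Schwarz inequality gives

$$\langle e^{\theta V_k}\rangle\le\sum_{j\le k}\langle e^{2\theta A_j}\rangle^{1/2}\langle e^{2\theta D}\rangle^{(k-j)/2}.$$

The $A_k$ need not be independent of the $D_k$.

We begin at the floor and show by induction on $h$ that, for each fixed $h$, the $W(k,h)$ are light. If the terrace holds fewer than $g_0$ kinks when $(k,h)$ opens, layer $k+g_0$ has not yet reached height $h-1$. At that moment $S_k\le g_0h+W(k+g_0,h-1)$. If it holds at least $g_0$ kinks, the site was opened by $(k-1,h)$, because a kink that has just arrived has no follower on its terrace. In this case (B) applies. Hence, for $h\ge 2$,

$$W(k,h)\le\max\{g_0h+W(k+g_0,h-1)+\xi(k,h),\;W(k-1,h)+\zeta(k,h)-2\},$$

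with only the first entry for $k=h$. Fact (b) completes the induction.

Next we bound $W$ from above at all heights. Fix $b>1/r$ and put

$$R_k=\max\Big\{0,\ \sup_{1\le u\le v}\Big[\sum_{j=u}^v(\xi(k,j)-b)-\frac u2\Big]\Big\}.$$

The $R_k$ are i.i.d., and they are light by (a). Choose an integer $h_0>2b+2\langle R_k\rangle$, and for $k\ge h_0$ let $V_k=\max_{h_0\le h\le k}[W(k,h)-bh]$.

Follow layer $k$ down from $h$ to the first site $(k,u)$ that was opened by layer $k-1$. By (4),

$$W(k,h)\le W(k-1,u)-u+\sum_{j=u}^h\xi(k,j). \tag{6}$$

If there is no such site with $u>h_0$, we have instead $W(k,h)\le W(k,h_0)+\sum_{j=h_0+1}^h\xi(k,j)$. The two cases give

$$V_k\le\max\{W(k,h_0)+R_k,\;V_{k-1}+b+R_k-h_0/2\},$$

and the $V_k$ are light by (b). Including the finitely many heights below $h_0$, we obtain light $U_k\ge0$ with

$$W(k,h)\le bh+U_k\qquad(1\le h\le k). \tag{7}$$

For the lower bound we claim that for every $a$ with $1\le a<1/r$ there are light $L_k\ge0$ with

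$$W(k,h)\ge ah-L_k\qquad(1\le h\le k). \tag{8}$$

This is clear for $a=1$. Suppose that it holds for $a$, and let $a'<\min(a+1,1/r)$. Let $u\le h$ be the highest crowded site of layer $k$ up to height $h$, with $u=1$ if there is none. By (5) and (8),

$$W(k,u)\ge(a+1)u-a-L_{k+1},$$

which is also true for $u=1$. Between $u+1$ and $h$ we have $G=\xi$, so

$$W(k,h)\ge a'h-a-L_{k+1}-\Big[\sum_{j=u+1}^h(a'-\xi(k,j))-(a+1-a')u\Big].$$

The supremum of the bracket over $u$ and $h$ is light by (a). Thus (8) holds for $a'$, and finitely many repetitions reach any slope below $1/r$.

Now choose $a<1/r<b$ with $b-a<1$. Inserting (7) and (8) into (5), we see that a crowded site satisfies

$$(1+a-b)\,h\le a+L_{k+1}+U_k .$$

So the height $Z_k$ of the highest crowded site of layer $k$ is light, where $Z_k=1$ if there is none. Above $Z=\max(Z_{k-1},Z_k)$, the recursion (4) reduces to $W(k,h)=W(k,h-1)+\xi(k,h)$. Up to $Z$, both $W(k,h)$ and $\Xi_k(h)$ lie between $0$ and $bZ+U_k+R_k+1$. We have proved the following.

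*Under (A) and (B), the height at which a kink last meets a neighbour has an exponential tail, uniformly in $k$. So does*

$$E_k=\max_{1\le h\le k}|W(k,h)-\Xi_k(h)| . \tag{9}$$

To obtain the shape after $N$ grains we compare it with a deterministic heap. Put $N_k=k(k+1)/2+tk/r$ and, for $N\ge N_2$, define $n$ by $N_n\le N<N_{n+1}$. Let $s=N-n(n+1)/2$, so that $tn\le rs<n+1$, and set

$$y_k=k\quad(k\le n),\qquad y_{n+1+j}=rs\,t^{\,j}\quad(j\ge0). \tag{10}$$

With $s_k=\sum_{i\ge k}y_i$ one has $s_1=N$ and $y_k=\min(k,rs_k)$. We write $\|\cdot\|_q$ for the $L^q$ norm, $q\ge2$. Constants $C$ depend only on $q$ and on the capture rule.

By (9), Doob's inequality and the usual moment bound for sums of independent variables,

$$\Big\|\max_{h\le\min(k,m)}|W(k,h)-h/r|\Big\|_q\le C\sqrt m\qquad(m\ge1). \tag{11}$$

Layer $k$ is completed at time $T(k,k)=N_k+W(k,k)-k/r$, and $N_{k+1}-N_k>k$. Hence the event $\mathcal A=\{|H-n|\le1\}$ fails with a probability smaller than any power of $1/N$. Since $Y_k$, $S_k$ and $\lambda$ never exceed $N$, it suffices to estimate their moments on $\mathcal A$. For the same reason,

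$$P(H\ne n)\le C(\sqrt n/d)^q,\qquad d=\min(N-N_n,\,N_{n+1}-N). \tag{12}$$

Put $m_k=1+s_k$, $W(k,0)=0$ and

$$F_k=\max_{0\le h\le k}\frac{|W(k,h)-h/r|}{\sqrt{m_k}\,(1+h/m_k)^{3/4}} .$$

Applying (11) with $m=2^im_k$ and summing over $i\ge0$ shows that all moments of $F_k$ are bounded, uniformly in $k$ and $N$. An incomplete layer satisfies

$$W(k,Y_k)\le S_k<W(k,Y_k+1), \tag{13}$$

and a complete one satisfies $S_k\ge W(k,k)$. Consequently

$$B_k=1+F_k\sqrt{m_k}\,\big[1+(S_k+1)/m_k\big]^{3/4}$$

bounds $|Y_k-\min(k,rS_k)|$ for every layer. It also bounds $|Y_k-rS_k|$ for every incomplete layer.

Let $\Delta_k=S_k-s_k$. On $\mathcal A$ we have $\Delta_n=0$. For $k=n,n+1$ we have $|\Delta_{k+1}|\le|\Delta_k|+B_k$. For $k\ge n+2$ the layer is incomplete, so $|\Delta_{k+1}|\le t|\Delta_k|+B_k$.

Write $\delta_k=\|\Delta_k1_{\mathcal A}\|_q/\sqrt{m_k}$. Hölder's inequality gives $\|B_k1_{\mathcal A}\|_q\le C\sqrt{m_k}(1+\delta_k)^{3/4}$, and $m_{k+1}\ge tm_k$. Thus $\delta_{n+2}\le C$, and afterwards

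$$\delta_{k+1}\le\sqrt t\,\delta_k+C(1+\delta_k)^{3/4}.$$

So the $\delta_k$ are bounded. Since $Y_k-y_k=\Delta_k-\Delta_{k+1}$, and $s_k\le Cy_k$ for $k\ge n$, we obtain

$$\|Y_k-y_k\|_q\le C(1+\sqrt{y_k}),\qquad\|S_k\|_q\le C(1+y_k)\qquad(k\ge n). \tag{14}$$

It remains to count the kinks above a height $1\le h\le n$. In the deterministic heap their number is

$$\lambda_0(h)=\max\Big\{0,\;1+\Big\lfloor\frac{\ln(rs/h)}{|\ln(1-r)|}\Big\rfloor\Big\}. \tag{15}$$

Let $K=n+1+\lambda_0(h)$, which is the first index above $n$ with $y_K<h$. On $\mathcal A$,

$$\lambda-\lambda_0\le1+S_K/h,\qquad\lambda_0-\lambda\le1+\#\{k:\ n<k<K,\ Y_k<h\}.$$

The first bound has bounded moments by (14). In the second, $k=K-1-i$ has $y_k\ge ht^{-i}$, so (14) gives $P(Y_k<h)\le Ct^{iq/2}$. Minkowski's inequality then bounds the norm of the count. Thus $\|\lambda-\lambda_0\|_q\le C$. Since $tn\le rs\le2n$, we arrive at our main result.

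*Under (A) and (B), for every $q$, uniformly in $N$ and in $1\le h\le n$,*

$$\Big\|\,\lambda(h)-\frac{\ln(H/h)}{|\ln(1-r)|}\,\Big\|_q\le C . \tag{16}$$

*The surface (2) therefore has the form (1), up to a bounded number of grain widths, with*

$$l_e=\frac{l}{|\ln(1-r)|}. \tag{17}$$

Only the mean number of hits at an isolated kink enters (17). For small $r$ we have $l_e/l=1/r-1/2+O(r)$, so (1) is the leading term for weak capture. For $r=1/3$, the value used in [1], eq. (17) gives $2.47\,l$ instead of $3l$. The lattice gas of [1] contains further moves, and we make no claim about it.

In fact we can predict the length of most rows exactly. We have $\lambda(h)=\lambda_0(h)$ whenever $H=n$, $Y_K<h$ and, if $K>n+1$, also $Y_{K-1}\ge h$. In the last case $y_{K-1}<h/t$. Hence (12) and (14) give

$$P\big(\lambda(h)\ne\lambda_0(h)\big)\le C u^{-q},\qquad u=\min\Big\{\frac d{\sqrt n},\ \min_{k>n}\frac{|y_k-h|}{\sqrt h}\Big\}. \tag{18}$$

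*A large heap is thus the staircase (15), except within distances of order $\sqrt h$ of its steps and at times close to the completion of a layer.* The staircase does not move rigidly. As $N$ runs from $N_n$ to $N_{n+1}$, each step rises at constant speed to the former place of the step above it.

Let a bar denote the average over realizations and over this cycle of $N$. The Cauchy–Schwarz inequality and (18) give $\langle|\lambda-\lambda_0|\rangle\le C(1+u)^{-2}$. Only boundedly many steps visit $[h/2,3h/2]$ during a cycle, and each travels a distance of order $h$. So the fraction of the cycle with $u\le v$ is at most $C(1+v)/\sqrt h$, and $\bar\lambda-\bar\lambda_0=O(h^{-1/2})$.

During the cycle $rs$ runs through $[tn,n+1)$ in equal steps. Averaging (15) gives

$$\bar\lambda(h)=j+\frac1r\Big(1-\frac{h}{nt^j}\Big)+O(h^{-1/2}),\qquad nt^{j+1}\le h\le nt^j,\quad j\ge0 . \tag{19}$$

*The averaged tail is a polygon inscribed in the logarithmic curve.* On each side of the polygon the density of kinks has the constant value $1/(rnt^j)$. The mean-field value $1/(rh)$ is reached only at the upper end of that side.

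The fluctuations also follow from (9). Let $\xi$ have variance $\sigma^2>0$, and let $N\to\infty$ with $d/\sqrt n\to\infty$, so that $P(H=n)\to1$. Take $k>n$ with $y_k\to\infty$. On $\{H=n\}$ we have $\Delta_{n+1}=0$, and with $e_i=Y_i-rS_i$,

$$Y_k-y_k=e_k-r\sum_{i=n+1}^{k-1}t^{\,k-1-i}e_i .$$

On this event the term $i$ has $L^2$ norm at most $Ct^{(k-i)/2}\sqrt{y_k}$. The sum can therefore be truncated to a fixed number of terms.

By (9), (13), (14) and Kolmogorov's maximal inequality, $e_i=\lfloor y_i\rfloor-r\,\Xi_i(\lfloor y_i\rfloor)+o(\sqrt{y_i})$ in probability. The leading terms are independent and asymptotically normal, with variances $r^2\sigma^2y_i$. Summing the geometric series of variances, we find that

$$\frac{Y_k-y_k}{\sqrt{(r^2\sigma^2/t)\,y_k\,(1-y_k/s)}} \tag{20}$$

*converges to a standard normal variable.* For the rules (3) one has $r^2\sigma^2/t=1$. The variance is then the binomial one that Borodin [8] found for independent kinks.

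The number $1/2$ in (3) cannot be lowered. Suppose that $r\le p(g)<1$ for all $g\ge1$ and that $p(g)\to p_\infty<1/2$. Observe the number $g$ of kinks at height 1 each time a grain comes to rest in one of the two lowest rows. Once the first grain has landed, $g$ decreases by one with probability $p(g)$, where $p(0)=0$, and otherwise increases by one.

This chain is transient. So the ratio of the lengths of the first and second rows tends almost surely to $(1-p_\infty)/p_\infty$. The second row has at least $H-1$ grains, and hence

$$\liminf_{N\to\infty}\frac{\lambda(1)}H\ge\frac{1-2p_\infty}{p_\infty}>0 . \tag{21}$$

A monolayer of macroscopic length then runs ahead of the heap, and (16) fails.

Grains of irregular shape suggest one more parameter, a capture probability that varies from kink to kink. If it is redrawn independently after every capture and stays away from zero, (A) still holds, with $r$ its harmonic mean. The outcome is different if each layer keeps its own value.

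Let $\nu_k$ be i.i.d. in $[\nu_{\min},M]$ with $\nu_{\min}>1$. Given these values, let the $\xi(k,h)$ be independent and geometric with mean $\nu_k$. We keep (B). In place of (A) we assume $G\le\xi$, with equality unless the terrace holds more than $M$ kinks at the moment of capture. For example, a terrace may capture with probability $1/\nu_k$ if it has at most $M$ kinks, and with certainty otherwise. Define

$$w_k=\max_{0\le j<M}(\nu_{k-j}-j)=\max(\nu_k,\,w_{k-1}-1). \tag{22}$$

The proof of (7) applies for any $b>M$, since the $R_k$ are still light and i.i.d. We take $b<\lfloor M\rfloor+1$. A capture on a terrace of more than $M$ kinks implies $W(k,h)\ge(\lfloor M\rfloor+1)(h-1)$. By (7), we therefore have $G=\xi$ at all heights above $C(1+U_k)$.

Put $\eta(h)=h^{2/3}\ln^2N$. By (7) and Bernstein's inequality, with probability tending to one,

$$U_k\le\ln^2N,\qquad|\Xi_k(h)-\nu_kh|\le\eta(h)\qquad\text{for all }k\le N,\ h\ge1 .$$

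We work on this event.

For a lower bound, $W(k,h)\ge\sum_{j\le h}G(k,j)\ge\nu_kh-C\eta(h)$. Moreover (4) gives $W(k,h)\ge W(k-j,h)-jh$ for $h\le k-j$. For the last $j<M$ heights we use that $W$ increases with $h$.

For an upper bound, suppose that $W(k-1,h)\le\beta h+C\eta(h)$ for all $h$. Then (6), or $W(k,h)\le\Xi_k(h)$ if there is no site $u$ as in (6), gives

$$W(k,h)\le\max(\nu_k,\beta-1)\,h+C'\eta(h).$$

We start from $\beta=b$ in layer $k-\lceil b\rceil$ and repeat this $\lceil b\rceil$ times, which produces the slope $w_k$. The two bounds yield

$$|W(k,h)-w_kh|\le C\eta(h)\qquad(\lceil b\rceil<k\le N,\ 1\le h\le k). \tag{23}$$

Now $N=H(H+1)/2+S_{H+1}$ and $W(H,H)-H\le S_{H+1}<W(H+1,H+1)$. Hence $H=\sqrt{2N}+O(1)$, and $S_{H+1}$ is of order $H$. For $k>H$, as long as $S_k\ge\ln^7N$, eqs. (13) and (23) give, uniformly,

$$Y_k=\frac{S_k}{w_k}(1+o(1)),\qquad\ln S_{k+1}=\ln S_k+\ln\Big(1-\frac1{w_k}\Big)+o(1). \tag{24}$$

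The increments of $\ln S_k$ are bounded away from zero and from infinity. So $\lambda(h)$ equals, up to $O(1)$, the number of steps needed to bring $S_k$ down to $h$. The sequence $w_k$ is stationary and has a finite range of dependence, and the starting index is deterministic up to $O(1)$. The law of large numbers now gives the following.

*If $\ln^7N\le h=o(\sqrt N)$, then $l\,\lambda(h)/\ln(H/h)$ converges in probability to*

$$l_e=\frac{l}{\big\langle\,|\ln(1-1/w)|\,\big\rangle}. \tag{25}$$

When $w_k=w_{k-1}-1$, eq. (24) shows that $Y_k/Y_{k-1}=1+o(1)$. The kink has then caught up with a slower one and travels with it. If the values of $\nu$ spread over an interval longer than one, a positive fraction of the kinks do so, and the tail is longer than independent layers would make it. For capture probabilities $1/2$ and $1/4$ with equal weights, $w$ equals $2,3,4$ with probabilities $1/4,1/4,1/2$. Then (25) gives $l_e\approx2.39\,l$, whereas neglecting the bunches gives $2.04\,l$.

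In summary, we have derived the tail of a sand pile from the capture of single grains at kinks. For all rules obeying (A) and (B), the logarithmic law holds with a bounded error over the whole height and with the prefactor (17). Underneath it lies the staircase (15), with the average (19) and the fluctuations (20). Weak capture on wide terraces produces a monolayer, and disorder between layers leads to (25). The model leaves out avalanches, erosion and inertia, and the limit law of the bounded remainder at the floor remains open for general rules.

---

[1] J. J. Alonso and H. J. Herrmann, Phys. Rev. Lett. **76**, 4911 (1996); cond-mat/9603144.

[2] J.-P. Bouchaud, M. E. Cates, J. Ravi Prakash and S. F. Edwards, J. Phys. I France **4**, 1383 (1994).

[3] T. Boutreux and P.-G. de Gennes, J. Phys. I France **6**, 1295 (1996).

[4] B. Jin, F. Xu and H. A. Makse, *Surface shape of two-dimensional granular piles*, cond-mat/0503051.

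[5] Y. Grasselli and H. J. Herrmann, Eur. Phys. J. B **10**, 673 (1999).

[6] S. Siavoshi and A. Kudrolli, *Failure of a granular step*, cond-mat/0503231.

[7] J. J. Alonso, J.-P. Hovi and H. J. Herrmann, Phys. Rev. E **58**, 672 (1998).

[8] A. Borodin, Funct. Anal. Appl. **29**, 279 (1995); J. Math. Sci. **96**, 3455 (1999). For the growth rule, due to Kirillov and Borodin, see J. Fulman, math/0003195, Sec. 4.1.

[9] R. Van Peski, arXiv:2112.03725, arXiv:2310.12275, arXiv:2312.11702 and arXiv:2407.19578.

[10] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981); P. W. Glynn and W. Whitt, Ann. Appl. Probab. **1**, 546 (1991).

[11] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952).
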